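\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tw}{\tilde\omega}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MPC}{MPC}

\title{Optimal Disclosure of Multidimensional Information\\ to Privately Informed Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study information design with privately informed agents when the state is a vector in $\RR^d$, the prior has a density, and utilities are affine in the state. For $d=1$, Candogan and Strack (2023) show that some optimal mechanism is laminar partitional: it discloses according to a partition whose elements have nested or disjoint convex hulls. We prove that this is true in every dimension. With finitely many actions and any number of agents, every incentive compatible mechanism is payoff equivalent to a laminar one. With one agent, $|\Theta|$ types and an arbitrary compact set of actions, there is an optimal laminar mechanism in which no convex hull contains more than $d+|\Theta|+1$ partition elements. For every prior and every $|\Theta|\ge2$ this bound is attained.

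The main step is to show that every extreme point of the set of multidimensional mean-preserving contractions, subject to finitely many linear constraints, is induced by a laminar partition. Without constraints this extends the bi-pooling theorem to all dimensions. We also show that, in the plane, screening can multiply the designer's payoff by almost the number of types even if the agent has two actions.
\end{abstract}

\section{Introduction}

A designer who advises privately informed agents usually knows more than one number. A platform observes the demand for several products, a seller knows several attributes of a good, and different agents, or different types of one agent, care about different combinations of these. We ask what optimal disclosure looks like in such settings.

For a real-valued state, Candogan and Strack (2023) give a complete structural answer. After the agents report their types, the designer can partition the state space and send messages that depend only on the element containing the state. The partition can be taken to be \emph{laminar}: each element is an interval from which the intervals of other elements have been removed. Their proof describes feasibility by integrated distribution functions and builds the partition by sliding intervals along the line. They regard it as crucial that beliefs affect all payoffs through the same real-valued statistic.

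We show that this restriction can be dropped. For a state in $\RR^d$ there is an optimal mechanism in which each partition element is a convex set from which the convex hulls of other elements have been removed (Theorem~\ref{thm:main}). The result covers the same two cases as theirs, namely finitely many actions or a single agent, and it uses the same definition of a laminar partition. It requires no smoothness of the designer's indirect utility, no constraint qualification, and nothing of the prior beyond a density with bounded support.

We also determine how complicated the partition must be. With a single agent, at most $d+|\Theta|+1$ elements are pooled in one convex hull, however many actions there are. This number cannot be lowered for any prior, including when $d=1$. With several agents and finitely many actions, our bound decreases in $d$, and the designer's problem is a finite-dimensional convex program.

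Two arguments replace the order of the real line. The first treats signals with finitely many realizations. We pick one realization and push the states that generate it toward the boundary, keeping all probabilities and posterior means fixed. The other realizations then occupy disjoint convex islands in the interior, and the step can be repeated on each island. The second argument treats infinite action sets, where an optimal signal may pool along uncountably many sets of lower dimension. It cuts the state space into convex cells, on each of which the prior has a conditional density and an extreme signal has only a few posterior means. Together they give a structure theorem for multidimensional mean-preserving contractions under side constraints (Theorem~\ref{thm:extreme}).

Finally, one economic conclusion does depend on the dimension. With a real-valued state and two actions, screening the agent is useless (Kolotilin et al., 2017). With a state in the plane and two actions, it can be as valuable as the number of types allows.

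\paragraph{Literature Review}
We work in the persuasion framework of Kamenica and Gentzkow (2011), with the model of elicitation used by Candogan and Strack (2023). Kolotilin et al.\ (2017) and Guo and Shmaya (2019) study an informed agent with two actions and a one-dimensional state. Castiglioni, Marchesi and Gatti (2022) study type reporting with finitely many states from a computational perspective. Kuwahara (2026) shows that capacity constraints can make elicitation necessary with two actions.

Without private information and for $d=1$, Kleiner, Moldovanu and Strack (2021) and Arieli et al.\ (2023) show that extreme mean-preserving contractions are bi-pooling. For $d>1$ the closest results are the following. Dworczak and Kolotilin (2024) obtain, under smoothness assumptions, an optimal signal that respects a convex partition, but a region may contain infinitely many posterior means. They ask whether a finer partition would reduce this number to $d+1$. Kleiner et al.\ (2024) obtain such a partition for finitely supported extreme points. Wang (2026) allows infinite support and general priors, and characterizes extreme points under the assumption that the boundaries of all cells together have prior probability zero. That assumption concerns the distribution of posterior means being studied, and not only the primitives.

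Theorem~\ref{thm:extreme} gives the bound $d+1$ for every prior with a density, with no assumption on the cells. It also allows side constraints, and it determines the geometry of the signal \emph{inside} each cell, which the results just described leave open. Purification by Lyapunov's theorem (Dvoretzky, Wald and Wolfowitz, 1951) shows that a finite signal can be replaced by some partition, but does not restrict the shape of that partition. Deterministic implementation of infinite signals is studied by Nutz, Wang and Zhang (2024) for $d=1$, and by Ercan (2026) for $d>1$ under additional hypotheses.

Our proofs borrow several ideas. Power diagrams arise as dual solutions in Aurenhammer, Hoffmann and Aronov (1998) and Kleiner et al.\ (2024). Making a set of states as concentrated as possible recalls the shadows of Beiglb\"ock and Juillet (2016). Our cells adapt the convex pavings of De March and Touzi (2019) and Ob\l\'oj and Siorpaes (2017). For the faces of a single convex function, conditional densities were obtained by Caravenna and Daneri (2010). We obtain them for our cells from a version of the cap covering argument of Ewald, Larman and Rogers (1970) and B\'ar\'any and Larman (1988).

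\section{Model}

A designer (she) faces a finite set $N$ of agents (he).

\paragraph{States and Types}
The state $\omega$ lies in a compact convex set $\Omega\subset\RR^d$ with nonempty interior. Its distribution $F$ has a density $f$, which may vanish on parts of $\Omega$. Agent $i$ has a type in a finite set $\Theta_i$. The type profile $\theta\in\Theta=\prod_i\Theta_i$ is independent of the state and has distribution $\phi$. Types may be correlated, and each type of each agent has positive probability.

\paragraph{Actions and Utilities}
Agent $i$ chooses from a compact metric space $A_i$, and $A=\prod_iA_i$. His utility is $u_i(a,\omega,\theta)$ and the designer's is $v(a,\omega,\theta)$. We write $\tw=(1,\omega)\in\RR^{d+1}$ and identify a vector $\ell\in\RR^{d+1}$ with the affine function $\omega\mapsto\ell\cdot\tw$.

\begin{assumption}
There are functions $\tilde u_i,\tilde v:A\times\Theta\to\RR^{d+1}$, continuous in $a$, such that $u_i(a,\omega,\theta)=\tilde u_i(a,\theta)\cdot\tw$ and $v(a,\omega,\theta)=\tilde v(a,\theta)\cdot\tw$.
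\end{assumption}

\paragraph{Mechanisms}
The agents report their types. The designer then draws an action profile from $\mu^\theta(\cdot|\omega)$, where $\theta$ is the reported profile, and privately recommends $a_i$ to agent $i$. The mechanism is \emph{incentive compatible} if
\begin{equation}\label{eq:IC}
\begin{aligned}
&\sum_{\theta_{-i}}\phi(\theta)\iint u_i(a,\omega,\theta)\,d\mu^\theta(a|\omega)\,dF(\omega)\\
&\qquad\ge\sum_{\theta_{-i}}\phi(\theta)\iint u_i(\sigma_i(a_i),a_{-i},\omega,\theta)\,d\mu^{(\theta_i',\theta_{-i})}(a|\omega)\,dF(\omega)
\end{aligned}
\end{equation}
for all $i$, all $\theta_i,\theta_i'$ and all measurable $\sigma_i:A_i\to A_i$. The designer maximizes her expected utility subject to \eqref{eq:IC}. By the revelation principle, richer messages do not increase her payoff. In the single-agent case it will be convenient to let her add information to the recommendation.

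\subsection{A Motivating Example}

Consumer taste $\omega$ is uniform on the unit disc. A firm chooses a product design $a$ in the disc and earns $2a\cdot\omega-|a|^2$, so it chooses its posterior mean. A regulator wants it to adopt one of the two standards $(\pm\frac15,0)$, and loses the distance from $a$ to the nearer one. A signal that induces each standard with probability $\frac12$ gives her a loss of zero.

No partition into convex sets does this. A convex set contains its own mean, so there would essentially be two elements. They would be half-discs, whose means are at distance $4/(3\pi)>\frac15$ from the center. The regulator can, however, disclose whether $\omega$ lies in the disc of radius $1/\sqrt2$ around $(\frac15,0)$. This event has probability $\frac12$ and mean $(\frac15,0)$, so its complement has mean $(-\frac15,0)$. The partition consists of a convex island and the states surrounding it. We will show that nesting this pattern is always enough.

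\section{Analysis}

We first express the designer's problem in terms of probabilities and posterior means. We then state the main result, and finally the two results on signals from which it follows. Proofs are in the Appendix.

\subsection{Reduction to Posterior Means}\label{sec:reduction}

\paragraph{Finitely Many Actions}
Let $z_{a,\theta}=\int\mu^\theta(a|\omega)\,\tw\,dF(\omega)$. This vector records the probability and the posterior mean of the recommendation $a$. For each $\theta$, the family $(z_{a,\theta})_a$ ranges over the compact convex set
\[
Z=\Big\{(z_a)_{a\in A}:\ \sum_a\ell_a\cdot z_a\le\int\max_a\,(\ell_a\cdot\tw)\,dF(\omega)\ \text{ for all }(\ell_a)_{a\in A}\Big\},
\]
because the integral is the support function of the set of attainable families. The designer therefore maximizes $\sum_{\theta,a}\phi(\theta)\,\tilde v(a,\theta)\cdot z_{a,\theta}$ subject to $(z_{a,\theta})_a\in Z$ for all $\theta$ and, for all $i,\theta_i,\theta_i'$,
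\begin{equation}\label{eq:ICz}
\sum_{\theta_{-i},a}\phi(\theta)\,\tilde u_i(a,\theta)\cdot z_{a,\theta}\ \ge\ \sum_{a_i}\max_{a_i'}\sum_{\theta_{-i},a_{-i}}\phi(\theta)\,\tilde u_i(a_i',a_{-i},\theta)\cdot z_{a,(\theta_i',\theta_{-i})}.
\end{equation}
This is a convex program for any number of agents. It has a solution, since its feasible set is compact and contains any Bayes Nash equilibrium without disclosure. The variables are those of Candogan and Strack (2023). Their multi-agent program is not convex because it also fixes the order of the posterior means, which the description of $Z$ avoids.

\paragraph{A Single Agent}
Let $\MPC(F)$ be the set of distributions $G$ on $\Omega$ such that $\int\psi\,dG\le\int\psi\,dF$ for all continuous convex $\psi$. It is convex and weakly compact. By Strassen (1965), $G\in\MPC(F)$ if and only if there are random vectors $X\sim G$ and $Y\sim F$ with $\EE[Y|X]=X$. We call $(X,Y)$ a \emph{martingale pair}. Thus $\MPC(F)$ consists of the distributions of the posterior mean that signals can induce.

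Let $\bar u(m,\theta)=\max_au(a,m,\theta)$, and let $\bar v(m,\theta)$ be the largest value of $v(a,m,\theta)$ among the maximizers. The first function is continuous in $m$ and the second is upper semicontinuous. If report $\eta$ leads to the distribution $G^\eta$ of posterior means, type $\theta$ obtains $\int\bar u(\cdot,\theta)\,dG^\eta$ from that report. So the designer solves
\begin{equation}\label{eq:single}
\max_{G^\theta\in\MPC(F)}\ \sum_\theta\phi(\theta)\int\bar v(\cdot,\theta)\,dG^\theta\quad\text{s.t.}\quad\int\bar u(\cdot,\theta)\,dG^\theta\ge\int\bar u(\cdot,\theta)\,dG^\eta\quad\forall\,\theta,\eta.
\end{equation}
A solution exists by compactness. Any signals that induce it form an optimal mechanism, when each realization is accompanied by the designer's preferred best response.

\subsection{Laminar Partitional Mechanisms}

All partitions below are the level sets of a Borel map from $\Omega$ to a Polish space.

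\begin{definition}[Laminar Partition]
A partition of $\Omega$ is laminar if the convex hulls of any two distinct elements are disjoint or strictly nested, and every element $P$ satisfies
\[
P=\conv P\ \setminus\bigcup_{P':\ \conv P'\subsetneq\conv P}\conv P'.
\]
\end{definition}

For the convex hull $K$ of an element, let $\#(K)$ be the number of elements contained in $K$. The \emph{depth} of the partition is the supremum of these numbers. A \emph{pool} is a hull that is maximal under inclusion. In the partitions we construct, every element lies in a pool. A revealed state is a pool of dimension zero.

\begin{definition}[Laminar Partitional Mechanism]
A mechanism is laminar partitional if for each reported $\theta$ there is a laminar partition $\mathcal P^\theta$ such that, outside an $F$-null set, the profile of messages is a one-to-one function of the element of $\mathcal P^\theta$ containing the state.
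\end{definition}

\begin{theorem}\label{thm:main}
Let the dimension $d$ be arbitrary.
\begin{enumerate}
\item[(i)] Suppose $A$ is finite. For every incentive compatible mechanism there is an incentive compatible laminar partitional mechanism, whose messages are action recommendations, that gives the same payoff to the designer and to every type of every agent. There is an optimal such mechanism in which, for each $\theta$,
\[
\sum_{\text{pools }K}\big(\#(K)-1\big)\le\frac1{d+1}\sum_{i\in N}|\Theta_i||A_i|^2 .
\]
\item[(ii)] Suppose $|N|=1$. There is an optimal laminar partitional mechanism in which, for each $\theta$,
\[
\sum_{\text{pools }K}\big(\#(K)-1-\dim K\big)^+\le|\Theta| .
\]
In particular, its depth is at most $d+|\Theta|+1$.
\end{enumerate}
\end{theorem}

For $d=1$ the hulls are intervals, and we recover the theorem of Candogan and Strack (2023) and their single-agent bound $|\Theta|+2$. Part (i) roughly halves their multi-agent bound $\sum_i|\Theta_i||A_i|^2+2$. Part (ii) also shows that private information complicates only a few pools. With at most $|\Theta|$ exceptions, a pool of dimension $k$ contains no more than $k+1$ elements.

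\subsection{Extreme MPCs under Side Constraints}

Part (ii) of Theorem~\ref{thm:main} follows from a result that does not refer to agents or actions.

\begin{theorem}\label{thm:extreme}
Let $h_1,\dots,h_n$ be bounded Borel functions on $\Omega$, where $n\ge0$, and let $c\in\RR^n$. Every extreme point $G$ of
\[
\Big\{H\in\MPC(F):\ \int h_j\,dH=c_j\ \text{ for }j=1,\dots,n\Big\}
\]
is the distribution of the posterior mean induced by a laminar partition with
\[
\sum_{\text{pools }K}\big(\#(K)-1-\dim K\big)^+\le n.
\]
\end{theorem}

Inequality constraints are covered too, since a point that is extreme under inequalities remains extreme when the integrals are fixed at its own values. For $n=0$, Bauer's maximum principle shows that every persuasion problem with an upper semicontinuous objective of the posterior mean has a deterministic laminar solution with at most $d+1$ elements per pool. For $d=1$ this is bi-pooling.

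\paragraph{Laminar Structure}
The geometry comes from the following construction. Let $C$ be a bounded, relatively open convex set. A \emph{nest} in $C$ is a finite family $(K_s)_{s\in S}$ of distinct nonempty convex subsets of $C$, open in $\aff C$, such that any two are disjoint or the closure of one lies in the other. Its \emph{pieces} are
\[
P_s=K_s\setminus\bigcup_{t:\,K_t\subsetneq K_s}K_t .
\]
The removed sets lie in a compact subset of $K_s$, so every line through a point of $K_s$ within $\aff C$ meets $P_s$ on both sides of that point. Hence $\conv P_s=K_s$. The pieces, together with the singletons of $C\setminus\bigcup_sK_s$, therefore form a laminar partition of $C$.

\begin{proposition}\label{prop:nest}
Let $\dim C\ge1$, and let $\nu$ be a finite measure on $C$ with a density with respect to Lebesgue measure on $\aff C$. Let $(q_s)_{s\in S}$ be finitely many nonnegative Borel functions with $\sum_sq_s=1$ and $\int q_s\,d\nu>0$. Then there is a nest $(K_s)_{s\in S}$ that covers $\nu$-almost all of $C$ and satisfies
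\[
\int_{P_s}\tw\,d\nu=\int q_s\,\tw\,d\nu\qquad\text{for all }s\in S.
\]
\end{proposition}

The proof distinguishes two cases. If the moments lie on the boundary of the feasible set, a supporting hyperplane cuts $C$ into convex regions that use disjoint groups of realizations. Otherwise we single out one realization and minimize, over the states assigned to the others, the integral of a convex function $\beta$ that explodes at the boundary of $C$. The Lagrange multipliers are affine functions $\ell_s$. Each group of realizations with a common multiplier occupies the set on which that multiplier exceeds $\beta$ and the other multipliers. These sets are convex and stay away from the boundary. In both cases we continue with fewer realizations.

\paragraph{Infinitely Many Realizations}
To prove Theorem~\ref{thm:extreme} we consider sequences of convex functions whose integrals under $F$ and $G$ are almost equal. Such a sequence divides $\Omega$ into convex cells on which its terms are almost affine. We show that every signal inducing $G$ reveals the cell, and that the prior has a density on almost every cell. For a sequence with the smallest possible cells, $G$ can be perturbed in any way that preserves the mass and the mean of each cell, after the perturbation is damped by a positive weight. An extreme point therefore has few atoms in each cell, and Proposition~\ref{prop:nest} applies cell by cell.

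\section{Single Agent Case: Depth and Screening}

\subsection{The Depth Bound Is Tight}

\begin{proposition}\label{prop:sharp}
For every $d$, every prior $F$ and every $|\Theta|\ge2$, there is a single-agent problem in which every optimal laminar partitional mechanism has, for one type, a chain of $d+|\Theta|+1$ strictly nested hulls.
\end{proposition}

In the construction, the incentive constraints force one type's signal to have $d+|\Theta|+1$ posterior means, all close to the prior mean. Large convex sets with nearly the same mean must intersect, so the hulls form a chain.

\subsection{The Value of Screening with Two Actions}

A mechanism is \emph{public} if its signal does not depend on the report. If $v\ge0$, some public mechanism earns a fraction $1/|\Theta|$ of the optimal payoff, since the designer can give every type the signal of the type that contributes most. Candogan and Strack (2023) show that this fraction is tight, using a number of actions that grows with $|\Theta|$. When $d=1$, $A=\{0,1\}$, $v=a$ and the agent's gain from acting increases in the state, public mechanisms are optimal (Kolotilin et al., 2017). One more dimension restores the worst case.

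\begin{proposition}\label{prop:screen}
Let $d=2$, $A=\{0,1\}$ and $v=a$. For every $n\ge2$ and $\varepsilon>0$ there is a problem with $n$ equally likely types, each with a gain from acting that increases in both coordinates of the state, in which no public mechanism earns more than a fraction $1/n+\varepsilon$ of the optimal payoff.
\end{proposition}

The designer pools one good state with a bad state that is almost harmless for the reported type and very harmful for every other type. This deters misreporting and lets her use the same good state to persuade each type. A public signal has to divide the good state among the types.

\section{Discussion and Conclusion}

\paragraph{Finite Descriptions}
If $f$ is bounded, the proof of Proposition~\ref{prop:nest} can always use $\beta(\omega)=|\omega|^2-\log\dist(\omega,\partial C)$. With finitely many actions, the partition for one type profile is then specified by at most $|A|-1$ rounds of cuts, each given by at most $|A|$ affine functions. A mechanism can be found by solving the convex program of Section~\ref{sec:reduction} and then carrying out these rounds.

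\paragraph{Other Constraints}
Theorem~\ref{thm:extreme} applies to any problem with finitely many constraints that are linear in the distribution of posterior means. Examples are participation constraints, budget constraints and guarantees to third parties. Each raises the bound on the depth by at most one.

\paragraph{Open Questions}
Our results do not cover several agents with infinite action sets. We also do not know whether, for $d\ge2$, every element of $\MPC(F)$ is induced by a laminar partition. We have proved this for finitely supported elements and for extreme points under finitely many constraints.

\appendix
\section*{Appendix}

\subsection*{A. Finitely many realizations}

\begin{proof}[Proof of Proposition~\ref{prop:nest}]
Identify $\aff C$ with $\RR^k$. Call $z_s=\int q_s\tw\,d\nu$ the moments of the signal $q$. Let $Z(C,S)$ be the set of moments of all signals on $C$ with realizations in $S$. It is a compact convex subset of the affine space of families with sum $\int\tw\,d\nu$. That space has dimension $(|S|-1)(k+1)$, and interiors are taken in it. We use induction on $|S|$ and prove in addition:
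\begin{itemize}
\item[$(*)$] If $K$ is maximal in the nest and $S_K=\{s:K_s\subseteq K\}$, then $(z_s)_{s\in S_K}$ is interior to $Z(K,S_K)$.
\end{itemize}
For $|S|=1$ take $K_s=C$. Let $|S|\ge2$.

\emph{Case 1: $z$ is not interior to $Z(C,S)$.} There are affine functions $\ell_s$, not all equal, such that $q$ maximizes $\int\sum_sq_s\ell_s\,d\nu$ among all signals. Hence, almost everywhere, $q_s>0$ only if $\ell_s=\max_t\ell_t$. Divide $S$ into groups $S_1,\dots,S_r$, with $r\ge2$, according to the function $\ell_s$. Let $\ell^j$ be the function of group $j$, and put
\[
C_j=\{\omega\in C:\ \ell^j(\omega)>\ell^i(\omega)\text{ for all }i\ne j\}.
\]
These sets are open, convex and disjoint. Hyperplanes are null, so $\sum_{s\in S_j}q_s=\mathbf 1_{C_j}$ almost everywhere. In particular $C_j\ne\emptyset$. Apply the induction hypothesis to each $(C_j,S_j)$ and take the union of the nests. Property $(*)$ is inherited.

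\emph{Case 2: $z$ is interior.} The function $\delta(\omega)=\dist(\omega,\partial C)$ is concave and positive on $C$. Choose $t_j\downarrow0$ with $\nu(\delta<t_j)\le2^{-j}$, and set
\[
\beta(\omega)=|\omega|^2+\sum_{j\ge1}\big(1-\delta(\omega)/t_j\big)^+ .
\]
This function is finite and strictly convex on $C$, is $\nu$-integrable, and tends to infinity at $\partial C$. Its sublevel sets are compact subsets of $C$. For affine $\ell$, the set $\{\beta=\ell\}$ meets each line in at most two points, so it is null.

Fix a realization $0\in S$. For $z'\in Z(C,S)$ let $W(z')$ be the minimum of $\int(1-q_0')\beta\,d\nu$ over signals $q'$ with moments $z'$. The minimum is attained by weak$^*$ compactness. Replace $q$ by a minimizer for $z$. The function $W$ is finite and convex. In the coordinates $(z_s)_{s\ne0}$ it therefore has a subgradient $(\ell_s)_{s\ne0}$ at the interior point $z$. For any signal $q'$, with moments $z'$,
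\[
\int\sum_{s\ne0}q_s'(\ell_s-\beta)\,d\nu\ \le\ \sum_{s\ne0}\ell_s\cdot z_s'-W(z')\ \le\ \sum_{s\ne0}\ell_s\cdot z_s-W(z)\ =\ \int\sum_{s\ne0}q_s(\ell_s-\beta)\,d\nu .
\]
So, almost everywhere, $q$ uses only realizations with the highest score, where $s\ne0$ scores $\ell_s-\beta$ and $0$ scores zero. Divide $S\setminus\{0\}$ into groups $S_1,\dots,S_r$ with distinct functions $\ell^1,\dots,\ell^r$, and put
\[
C_j=\{\omega\in C:\ \ell^j(\omega)>\beta(\omega)\text{ and }\ell^j(\omega)>\ell^i(\omega)\text{ for all }i\ne j\}.
\]
These sets are open, convex and disjoint, and their closures lie in $C$. Almost everywhere, $\sum_{s\in S_j}q_s=\mathbf 1_{C_j}$ and $q_0=1-\sum_j\mathbf 1_{C_j}$. Apply the induction hypothesis to each $(C_j,S_j)$ and add the set $K_0=C$. The result is a nest, and $P_0$ differs from $C\setminus\bigcup_jC_j$ by a null set. Its only maximal set is $C$, so $(*)$ holds.
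\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For each $\theta$ apply Proposition~\ref{prop:nest} on the interior of $\Omega$, with $\nu=F$ and $q_a=\mu^\theta(a|\cdot)$ for the profiles $a$ of positive probability. Recommend $a$ on $P_a$. The remaining states form a null set. Make them singletons and give them a fixed recommendation. The vectors $z_{a,\theta}$ are unchanged, and so are all payoffs and the constraints \eqref{eq:ICz}.

For the bound, start from an optimal solution and fix $\theta$. The family $z=(z_{a,\theta})_a$ enters the constraints \eqref{eq:ICz} only through the $\bar n=\sum_i|\Theta_i||A_i|^2$ linear functionals
\[
z\mapsto\sum_{a_{-i}}\tilde u_i(a_i',a_{-i},\eta_i,\theta_{-i})\cdot z_{(a_i,a_{-i}),\theta},\qquad i\in N,\ \eta_i\in\Theta_i,\ a_i,a_i'\in A_i .
\]
Consider the compact convex subset of $Z$ on which these functionals keep their values. Replace $z$ by an extreme point of this set that maximizes the designer's payoff. After doing so for each $\theta$ in turn, we still have an optimal solution. Construct the nest for $z$.

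The perturbations of $z$ that change only recommended profiles and sum to zero within each pool form a vector space of dimension $(d+1)\sum_K(\#(K)-1)$. By $(*)$, all sufficiently small ones keep $z$ in $Z$. If the dimension exceeded $\bar n$, a nonzero one would leave all $\bar n$ functionals unchanged. Adding and subtracting a small multiple of it would contradict extremality.
\end{proof}

\subsection*{B. Cells}

Fix $G\in\MPC(F)$ and a martingale pair $(X,Y)$ for $G$. Let $\mathcal C$ be the set of continuously differentiable convex functions on $\RR^d$. These suffice to test membership of $\MPC(F)$. For $\psi\in\mathcal C$ define
\[
D_\psi(x,z)=\psi(z)-\psi(x)-\nabla\psi(x)\cdot(z-x),\qquad J_\psi(a,b)=\psi(a)+\psi(b)-2\psi\big(\tfrac{a+b}2\big),
\]
\[
\Lambda(\psi)=\int\psi\,dF-\int\psi\,dG=\EE\,D_\psi(X,Y).
\]
All three are nonnegative and linear in $\psi$.

Let $\mathcal K$ be the compact space of nonempty compact convex subsets of $\Omega$, with the Hausdorff metric. We code a relatively open convex set by its closure. The relation $\omega\in\ri K$ is Borel. So are the maps that send $K$ to its dimension, its centroid, and the uniform distribution $\lambda_K$ on $K$ (normalized Lebesgue measure on $\aff K$, or a point mass if $K$ is a point).

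A sequence $(\psi_k)$ in $\mathcal C$ is \emph{admissible} if $\sum_k\Lambda(\psi_k)<\infty$. Given such a sequence, write $D=\sum_kD_{\psi_k}$. Call a polytope $Q\subseteq\Omega$ \emph{flat} if
\[
\sum_k\ \inf_{\ell\text{ affine}}\ \max_Q|\psi_k-\ell|<\infty .
\]
Points are flat, and so are polytopes contained in flat ones. The \emph{cell} of $y\in\Omega$ is
\[
I(y)=\bigcup\{\ri Q:\ Q\text{ is flat and }y\in\ri Q\}.
\]

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item[(a)] Let $y\in\ri Q$. Then $Q$ is flat if and only if $D(y,\cdot)$ is finite at the vertices of $Q$, and in that case it is finite on $Q$. A segment $[a,b]$ is flat if and only if $\sum_kJ_{\psi_k}(a,b)<\infty$.
\item[(b)] If $Q_1,Q_2$ are flat and $\ri Q_1\cap\ri Q_2\ne\emptyset$, then $Q=\conv(Q_1\cup Q_2)$ is flat and $\ri Q_1\cup\ri Q_2\subseteq\ri Q$.
\item[(c)] The cells are convex and relatively open, they partition $\Omega$, and $y\mapsto I(y)$ is Borel.
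\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $Q$, the convex function $D_{\psi_k}(y,\cdot)$ lies between zero and the sum of its values at the vertices, and it differs from $\psi_k$ by an affine function. This proves sufficiency. Conversely, for $z\in Q$ choose $\epsilon>0$ with $z'=y-\epsilon(z-y)\in Q$. Then
\[
\epsilon D_{\psi_k}(y,z)+D_{\psi_k}(y,z')=\epsilon\psi_k(z)+\psi_k(z')-(1+\epsilon)\psi_k(y).
\]
The right side vanishes for affine functions, so it is summable if $Q$ is flat. For a segment, take $y$ to be the midpoint.

(b) Flatness follows from (a), applied at a common relative interior point. This point lies in $\ri Q$, and hence $\ri Q_i\subseteq\ri Q$ (Rockafellar, 1970, Theorem 6.9 and Corollary 6.5.2).

(c) By (b), the union defining $I(y)$ is directed, so it is convex. The members of largest dimension are cofinal and have the same affine hull, so the union is relatively open. Also by (b), $z\in I(y)$ implies $I(z)=I(y)$.

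Finally, $z\in I(y)$ if and only if, for some positive integer $j$, the points $a=y-(z-y)/j$ and $b=z+(z-y)/j$ lie in $\Omega$ and $\sum_kJ_{\psi_k}(a,b)\le j$. For each $j$ this is a closed condition on $(y,z)$. So for every open set $O$, the set $\{y:I(y)\cap O\ne\emptyset\}$ is $\sigma$-compact. This proves measurability.
\end{proof}

The constants in the next lemma do not depend on $\psi$.

\begin{lemma}\label{lem:cover}
Let $\psi\in\mathcal C$ and $\kappa=4d+4$. For $x\in\Omega$ put
\[
S_x=\{z\in\Omega:D_\psi(x,z)\le1\},\qquad T_x=\{z\in\Omega:D_\psi(x,z)\le\kappa\}.
\]
There are finitely many points $x_j\in\Omega$ such that each $S_x$ is contained in some $T_{x_j}$, and
\[
\sum_j\vol T_{x_j}\le(2\kappa)^d\vol\Omega .
\]
\end{lemma}

\begin{proof}
Let $S_x'$ be the image of the convex body $S_x$ under the homothety of ratio $\frac12$ about its centroid. Since $\nabla\psi$ is bounded on $\Omega$, the volumes of these sets are bounded away from zero. Choose a maximal disjoint family $(S'_{x_j})_j$, which is finite. By convexity, $x_j+(T_{x_j}-x_j)/\kappa\subseteq S_{x_j}$. Hence $\vol T_{x_j}\le(2\kappa)^d\vol S'_{x_j}$, and the volume bound follows.

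Given $x$, there are $j$ and a point $p\in S_x'\cap S'_{x_j}$. Put the origin at the centroid of $S_x$, so that $-S_x\subseteq dS_x$ by Minkowski's theorem. Let $\eta=1/(2d+1)$. For $z\in S_x$,
\[
z'=(1+\eta)p-\eta z\ \in\ \big(\tfrac{1+\eta}2+\eta d\big)S_x=S_x .
\]
The function $\ell=D_\psi(x_j,\cdot)-D_\psi(x,\cdot)$ is affine, with $\ell(p)\le1$ and $\ell(z')\ge-1$. Therefore $\ell(z)\le(2+\eta)/\eta=4d+3$, and so $D_\psi(x_j,z)\le\kappa$.
\end{proof}

We use the following facts from Borell (1974, 1975). Uniform distributions on convex bodies are log-concave. Weak limits of log-concave probability measures are log-concave. A log-concave probability measure on $\RR^d$ has a convex support $T$ and is absolutely continuous with respect to Lebesgue measure on $\aff T$. In particular it gives probability one to $\ri T$.

\begin{lemma}\label{lem:density}
For every admissible sequence, $I(X)=I(Y)$ almost surely. Let $\rho$ be the distribution of this cell, and let $F_C$ and $G_C$ be the conditional distributions of $Y$ and $X$ given that the cell is $C$. For $\rho$-almost every $C$, we have $F_C\ll\lambda_C$ and $G_C\in\MPC(F_C)$.
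\end{lemma}

\begin{proof}
\emph{Step 1: the segment from $X$ to $Y$ extends beyond $X$.} Admissibility gives $\EE D(X,Y)<\infty$. So, for almost every $x$, the conditional law of $Y$ given $X=x$ has mean $x$ and is concentrated on the convex set $\{z\in\Omega:D(x,z)<\infty\}$. The mean of a distribution lies in the relative interior of the convex hull of any full-measure subset of its support. Hence, almost surely,
\begin{equation}\label{eq:extend}
X'=X-\epsilon(Y-X)\in\Omega\quad\text{and}\quad D(X,X')<\infty\quad\text{for some }\epsilon>0 .
\end{equation}

\emph{Step 2: a random convex set containing $X$ and $Y$.} Fix a positive integer $t$, and let $E_t$ be the event $\{D(X,Y)\le t,\ f(Y)\le t\}$. These events exhaust the probability space up to a null set. Let $L(x)=\{z\in\Omega:D(x,z)\le t\}$. Since $D$ is lower semicontinuous, $L:\Omega\to\mathcal K$ has a closed graph and is Borel.

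For each $r$, apply Lemma~\ref{lem:cover} to $\psi=(\psi_1+\dots+\psi_r)/t$ and call the resulting bodies $T_j$. Let $j(x)$ be the first index with $L(x)\subseteq T_j$. It exists because $L(x)\subseteq S_x$. Let $U_r$ be the uniform distribution on $T_{j(X)}$, viewed as a random element of the compact space of probability measures on $\Omega$. Let $\pi_r$ be the law of $(X,Y,L(X),U_r)$ restricted to $E_t$, and put $\sigma_r=\sum_j\vol(T_j)\,\delta_{\lambda_{T_j}}$. On $E_t$ we have $Y\in T_{j(X)}$ and $f(Y)\le t$. Therefore
\begin{equation}\label{eq:dom}
\text{the $(U,y)$-marginal of $\pi_r$ is at most }\ t\,\sigma_r(dU)\,U(dy).
\end{equation}
The masses of the $\sigma_r$ are bounded by Lemma~\ref{lem:cover}. Along a subsequence, $\pi_r\to\pi$ and $\sigma_r\to\sigma$ weakly. Testing against nonnegative continuous functions shows that \eqref{eq:dom} holds for $\pi$ and $\sigma$. The $(x,y,L)$-marginal of $\pi_r$ does not depend on $r$, so it is also that of $\pi$.

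Write $T=\supp U$. We claim that $\pi$-almost everywhere:
\begin{enumerate}
\item[(1)] $U$ is log-concave and $y\in\ri T$;
\item[(2)] every segment in $T$ is flat;
\item[(3)] $L(x)\subseteq T$, and in particular $x\in T$.
\end{enumerate}
For (1), the limits are concentrated on the closed set of log-concave measures, and we apply \eqref{eq:dom}. For (2), fix $r_0$. If $r\ge r_0$, then $\sum_{k\le r_0}J_{\psi_k}(a,b)\le2\kappa t$ for all $a,b\in\supp U_r$. This is a closed condition on the measure, so it holds in the limit for every $r_0$. Now use Lemma~\ref{lem:cells}(a).

For (3), let $z\in L(X)$ and $0<\epsilon\le\operatorname{diam}\Omega$. The closed ball $B(z,\epsilon)$ contains the image of $T_{j(X)}$ under the homothety about $z$ of ratio $\epsilon/\operatorname{diam}\Omega$. So $U_r(B(z,\epsilon))\ge(\epsilon/\operatorname{diam}\Omega)^d$. The requirement that this hold for all $z\in L$ and all such $\epsilon$ is a closed condition on $(L,U)$, and it implies (3).

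\emph{Step 3: the cells agree.} By (1) and (2), $\ri T\subseteq I(y)$. Suppose $x\ne y$. Since $x\in T$ and $y\in\ri T$, there is a flat segment $[x,y']\subseteq T$ extending $[x,y]$ beyond $y$. By \eqref{eq:extend} and Lemma~\ref{lem:cells}(a), there is a flat segment $[x',y]$ extending it beyond $x$. Lemma~\ref{lem:cells}(b) shows that $[x',y']$ is flat. Thus $I(x)=I(y)$ holds $\pi$-almost everywhere. As $t$ is arbitrary, $I(X)=I(Y)$ almost surely.

The cell is a function of $X$. So $(X,Y)$ remains a martingale pair conditional on the cell, and $G_C\in\MPC(F_C)$.

\emph{Step 4: conditional densities.} The function $D(x,\cdot)$ is convex and finite on the relatively open set $I(x)$, so it is continuous there. It vanishes at $x$. Hence $L(x)$ contains a relative neighborhood of $x$ in $I(x)$. By (3) and Step 3, $T$ and $I(y)$ have the same affine hull. Since $\ri T\subseteq I(y)$, we get $U\ll\lambda_{I(y)}$, $\pi$-almost everywhere.

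Let $\bar\lambda=\int\lambda_C\,d\rho(C)$, and let $B$ be a Borel set with $\bar\lambda(B)=0$. Put $B'=\{y\in B:\lambda_{I(y)}(B)=0\}$. Then $F(B')=F(B)$, and $\lambda_C(B')=0$ for every cell $C$. So $U(B')=0$ holds $\pi$-almost everywhere, and \eqref{eq:dom} gives
\[
\mathbb P(\{Y\in B'\}\cap E_t)=\pi\big(y\in B',\ U(B')=0\big)\le t\int_{\{U(B')=0\}}U(B')\,d\sigma(U)=0 .
\]
Thus $F\ll\bar\lambda$. Each $\lambda_C$ is concentrated on its own cell, so $dF/d\bar\lambda$ is a density of $F_C$ with respect to $\lambda_C$ for almost every $C$.
\end{proof}

We now choose the sequence. We use a theorem of Yan (1980); see also Brannath and Schachermayer (1999, Lemma 2.3). If a convex set $\mathcal B$ of nonnegative integrable random variables is bounded in probability, then there is a bounded, strictly positive $w$ with $\sup_{\xi\in\mathcal B}\EE[w\xi]<\infty$.

\begin{lemma}\label{lem:slack}
There are an admissible sequence and a Borel function $w:\Omega\to(0,1]$ such that, with $c(x)$ the centroid of $I(x)$,
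\[
\int w(x)\,D_\psi(c(x),x)\,dG(x)\le\Lambda(\psi)\qquad\text{for all }\psi\in\mathcal C .
\]
\end{lemma}

\begin{proof}
Mean width is continuous on $\mathcal K$ and strictly increasing under inclusion. Minimize the $G$-expected mean width of $I(x)$ over admissible sequences. The minimum is attained. Indeed, take a minimizing family of sequences, multiply each by a small positive constant, and merge them into one admissible sequence. A polytope that is flat for the merged sequence is flat for each of them, so its cells are contained in theirs.

Fix a minimizer, and let $(\psi_k')$ be any admissible sequence. Merging the two can only shrink the cells. By minimality it leaves $I(x)$ unchanged for $G$-almost every $x$. For such $x$, both $x$ and $c(x)$ lie in the relative interior of a polytope that is flat for $(\psi_k')$. By Lemma~\ref{lem:cells}(a),
\begin{equation}\label{eq:summable}
\sum_kD_{\psi_k'}(c(x),x)<\infty\qquad G\text{-almost everywhere}.
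\end{equation}

Let $\mathcal B$ be the set of functions $x\mapsto D_\psi(c(x),x)$ with $\psi\in\mathcal C$ and $\Lambda(\psi)\le1$. It is a convex set of bounded nonnegative functions. Suppose it is not bounded in $G$-probability. Then there are $\epsilon>0$ and functions $\chi_k\in\mathcal C$ with $\Lambda(\chi_k)\le1$ such that $D_{\chi_k}(c(x),x)>2^k$ on a set of probability at least $\epsilon$. The sequence $\psi_k'=2^{-k}\chi_k$ is admissible. With probability at least $\epsilon$, infinitely many terms in \eqref{eq:summable} exceed one, which is a contradiction.

Yan's theorem now gives $w$. Rescale it so that $w\le1$ and the integral is at most one on $\mathcal B$. For general $\psi$, apply this to $\psi/(\Lambda(\psi)+\epsilon)$ and let $\epsilon\downarrow0$.
\end{proof}

\subsection*{C. Extreme points and optimal mechanisms}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
Use the cells and the weight $w$ of Lemma~\ref{lem:slack}.

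\emph{Step 1: perturbations.} Let $V$ be the vector space of $g\in L^\infty(G)$ such that
\[
\int g(x)w(x)\,(1,x)\,dG_C(x)=0\qquad\text{for $\rho$-almost every }C .
\]
Let $g\in V$ with $|g|\le1$. Then $G_\pm=(1\pm gw)G$ are probability measures. For $\psi\in\mathcal C$, the function $\psi(x)-D_\psi(c(x),x)$ is bounded and is affine on each cell. Therefore
\[
\Big|\int\psi\,gw\,dG\Big|=\Big|\int D_\psi(c(x),x)\,g(x)w(x)\,dG(x)\Big|\le\Lambda(\psi),
\]
which shows that $G_\pm\in\MPC(F)$. If $\dim V>n$, we can choose $g\ne0$ with $\int h_jgw\,dG=0$ for all $j$. This contradicts extremality, so $\dim V\le n$.

\emph{Step 2: counting atoms.} Let $e(C)$ be the dimension of the orthogonal complement of the affine functions in $L^2(wG_C)$. If $e(C)$ is finite, then $G_C$ has finite support and
\begin{equation}\label{eq:count}
|\supp G_C|=1+\dim\aff(\supp G_C)+e(C)\le1+\dim C+e(C).
\end{equation}
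Let $(B_j)$ be a countable algebra generating the Borel sets. Let $g_{j,C}$ be the residual of $\mathbf 1_{B_j}$ after orthogonal projection on the affine functions in $L^2(wG_C)$. The coefficients of the projection can be chosen Borel in $C$, using the pseudoinverse of the Gram matrix. Moreover, $e(C)>0$ exactly when some $g_{j,C}$ is nonzero in $L^2(wG_C)$.

Suppose $e>0$ on a Borel set $\mathcal E$ of cells with $\rho(\mathcal E)>0$. On a subset of positive measure, $g_{j,C}$ is nonzero for one fixed $j$ and has uniformly bounded coefficients. The function equal to $g_{j,C}$ on these cells and to zero elsewhere is a nonzero element of $V$. So $\{e>0\}$ does not contain $n+1$ disjoint sets of positive measure. Up to a null set, it consists of finitely many cells of positive probability.

On such a cell, every bounded function orthogonal to the affine functions, extended by zero, belongs to $V$. These functions are dense in the orthogonal complement. Hence, after discarding a null set of cells,
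\begin{equation}\label{eq:excess}
\sum_Ce(C)\le\dim V\le n .
\end{equation}

\emph{Step 3: one nest in each cell.} For almost every $C$ we now have $G_C=\sum_sp_s\delta_{m_s}$ with finitely many atoms, $G_C\in\MPC(F_C)$, and $F_C\ll\lambda_C$. By Strassen's theorem there is a signal $(q_s)$ with $\int q_s\tw\,dF_C=p_s(1,m_s)$. Proposition~\ref{prop:nest} gives a nest in $C$, with $|\supp G_C|$ members, whose pieces cover $F_C$-almost all of $C$ and induce $G_C$. If $C$ is a point, the nest is $\{C\}$.

The nests can be chosen measurably. For each $r$, consider the tuples $(C,K_1,\dots,K_r)$ such that $r=|\supp G_C|$, the sets $K_s$ form a nest in $C$, the pieces have positive $F_C$-probabilities that sum to one, and the distribution of their conditional means is $G_C$. These conditions are Borel. (Two relatively open subsets of $C$ are disjoint exactly when their intersection is $\lambda_C$-null.) The Jankov--von Neumann theorem (Kechris, 1995, Theorem 18.1) gives a universally measurable selection. It is Borel on a Borel set of cells of full $\rho$-measure.

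Partition $\Omega$ into the pieces of the selected nests and the singletons of all remaining states, which form an $F$-null set. The map sending a state to the closed convex hull of its element is Borel and generates this partition. Distinct cells are disjoint and convex, so the partition is laminar. It reveals the cell, and conditional on almost every cell $C$ it induces $G_C$. Hence it induces $G$.

Every pool of positive dimension is a maximal member of a nest, and has the dimension of its cell $C$. By \eqref{eq:count}, the pools in $C$ contribute at most $e(C)$ to the sum in the theorem. The bound follows from \eqref{eq:excess}.
\end{proof}

\begin{remark}
For $n=0$, Step 2 has a converse. Thus $G$ is an extreme point of $\MPC(F)$ if and only if $G_C$ has affinely independent support for almost every cell of Lemma~\ref{lem:slack}. To see the converse, let $G=(G'+G'')/2$ with $G',G''\in\MPC(F)$. The sequence is also admissible for $G'$. By Lemma~\ref{lem:density}, $G'$ has the same cell distribution $\rho$, and $G_C'$ has the same mean as $F_C$ and $G_C$. Since $G_C'\le2G_C$, affine independence gives $G'_C=G_C$. Wang (2026) proves the corresponding criterion under the boundary assumption described in the introduction.
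\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $(G^\theta)_\theta$ solve \eqref{eq:single}. For each $\theta$ consider the nonempty compact convex set
\[
\Big\{H\in\MPC(F):\ \int\bar u(\cdot,\eta)\,dH=\int\bar u(\cdot,\eta)\,dG^\theta\ \text{ for all }\eta\in\Theta\Big\}.
\]
By Bauer's maximum principle, $\int\bar v(\cdot,\theta)\,dH$ attains its maximum over this set at an extreme point $H^\theta$. The family $(H^\theta)_\theta$ gives each type the same payoff from each report as before, so it solves \eqref{eq:single}. By Theorem~\ref{thm:extreme} with $n=|\Theta|$, each $H^\theta$ is induced by a laminar partition with the stated bound. After report $\theta$, announce the element of this partition and recommend the designer's preferred best response to its posterior mean.
\end{proof}

\subsection*{D. The examples}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
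Let $\Theta=\{1,\dots,n\}$ with equal probabilities, and put the origin at the prior mean. Choose a set $M$ of $d+n+1$ points that affinely spans $\RR^d$, has average zero, and contains no point whose squared norm equals the average squared norm on $M$. Let $G^*$ be uniform on $M$. Choose $x^\circ$ with $|x^\circ|^2=\int|x|^2dG^*$, and let $G^\circ$ be uniform on $\{\pm x^\circ\}$. This set is disjoint from $M$.

Scale all these points toward the origin. Then $G^*,G^\circ\in\MPC(F)$. Indeed, if $\Sigma$ is the covariance matrix of $F$, a distribution $\sum_sp_s\delta_{m_s}$ with mean zero and small $m_s$ is induced by the signal $q_s(\omega)=p_s(1+m_s\cdot\Sigma^{-1}\omega)$.

By absolute continuity there is $\gamma>0$ such that every slab of width $\gamma$ has probability at most $1/(2|M|)$. Two disjoint convex sets of probability at least $1/|M|$ are separated by a hyperplane, and the mean of each is at distance at least $\gamma/2$ from it. So their means are at least $\gamma$ apart. Scale further so that $\operatorname{diam}M<\gamma$.

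Choose smooth, strictly convex functions $\psi_1,\dots,\psi_n$ such that $\int\psi_\theta\,dG^*=\int\psi_\theta\,dG^\circ$ for all $\theta$, and such that $1,x_1,\dots,x_d,\psi_1,\dots,\psi_n$ restrict to a basis of $\RR^M$. To obtain them, add small smooth bumps to $|x|^2$. Bumps at the points of $M$ give the basis property, and a bump at $x^\circ$ restores the equality. Let $A=\Omega$, $M_1=M$, $M_\theta=\{\pm x^\circ\}$ for $\theta\ge2$, and
\[
u(a,\omega,\theta)=\psi_\theta(a)+\nabla\psi_\theta(a)\cdot(\omega-a),\qquad v(a,\omega,\theta)=-\dist(a,M_\theta)-n\psi_\theta(a)+\sum_\eta\psi_\eta(a).
\]
The agent chooses his posterior mean, and $\bar u(\cdot,\theta)=\psi_\theta$. The designer's payoff, multiplied by $n$, is
\[
-\sum_\theta\int\dist(\cdot,M_\theta)\,dG^\theta-\sum_{\eta,\theta}\Big(\int\psi_\eta\,dG^\eta-\int\psi_\eta\,dG^\theta\Big).
\]
Under incentive compatibility this is at most zero, and $(G^*,G^\circ,\dots,G^\circ)$ attains zero. So in every optimal mechanism $G^\theta$ is supported on $M_\theta$ and all incentive constraints bind. The mean constraint forces $G^\theta=G^\circ$ for $\theta\ge2$. The basis property then forces $G^1=G^*$.

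Consider a laminar partition inducing $G^*$. Almost every state lies in an element whose posterior mean belongs to $M$ and to the hull of that element. For $m\in M$, let $K_m$ be the union of the hulls of such elements with posterior mean $m$. These hulls all contain $m$, so they are nested and $K_m$ is convex. Also $F(K_m)\ge1/|M|$. Every hull is a union of elements, and $K_m$ has a null boundary. So, up to a null set, the signal reveals whether the state is in $K_m$, and the mean of $F$ on $K_m$ lies in $\conv M$.

Since $\operatorname{diam}M<\gamma$, the sets $K_m$ intersect pairwise. For each pair, choose two hulls that witness this. For each $m$, keep the largest of the finitely many hulls chosen for it. We obtain $|M|$ hulls of distinct elements that intersect pairwise. By laminarity they form a chain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:screen}]
Let $\Theta=\{1,\dots,n\}$ and $u(a,\omega,\theta)=a\,\ell_\theta(\omega)$, where $\ell_\theta(\omega)=\omega_2+2\theta\omega_1-\theta^2$. Fix $b>2n^2$ and $\eta=1/(4n)$. Consider the good point $g=(0,b)$ and the bad points $y_t=(t,-t^2-\eta)$ for $t\in\Theta$. Then
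\[
\ell_\theta(g)=b-\theta^2,\qquad\ell_\theta(y_t)=-\eta-(\theta-t)^2 .
\]
Choose $\delta>0$ so small that $p=\delta(b-n^2)/\eta$ is at most $(1-\delta)/n$. The prior spreads mass $\delta$ uniformly on a disc of small radius $r$ around $g$, and mass $(1-\delta)/n$ uniformly on a disc of radius $r$ around each $y_t$. Let $\Omega$ be a square containing the discs.

After report $\theta$, recommend action $1$ on the disc around $g$. On the disc around $y_\theta$, recommend it with the constant probability that gives mass $p$. Otherwise recommend $0$. Type $\theta$ gains $\delta(n^2-\theta^2)\ge0$ from obeying the recommendation to act. Any other type would gain at most $\delta b-p<0$. After the recommendation $0$, acting is unprofitable for every type. So misreporting yields zero, the mechanism is incentive compatible, and the designer earns at least $p$.

Now let $s(m)=m_2+m_1^2$, so that $\ell_\theta(m)=s(m)-(m_1-\theta)^2$. If some type is willing to act at the posterior mean $m$, then $s(m)\ge0$. If two are, then $s(m)\ge\frac14$. So the number of willing types is at most the convex function $(s(m)+\eta)^+/\eta$. By Jensen's inequality, a public mechanism earns at most
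\[
\frac1{n\eta}\int(s+\eta)^+\,dF\ \longrightarrow\ \frac{\delta(b+\eta)}{n\eta}=\frac pn\cdot\frac{b+\eta}{b-n^2}\qquad\text{as }r\to0 .
\]
Taking $b$ large and then $r$ small proves the claim.
\end{proof}

\end{document}
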